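\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\df{\mathrm{d}_\mathcal{F}}
\def\err{\mathrm{err}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\newcommand{\xx}[2]{\mathbb{X}^{#1,#2}}

\title{Spread-Free $(1+\eps)$-ANN Data Structures for Curves\\ via Euclidean Charts and Dominance Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(1+\eps)$-approximate nearest neighbour (ANN) search among $n$ polygonal curves with $k$ vertices in $\bR^d$ under the continuous Fr\'echet distance. For $d\ge2$, earlier data structures with polylogarithmic query time either depend polynomially on a numerical parameter, such as the spread of the input, or take $n^{\Theta(k)}$ space or more. We give a deterministic data structure with space $Fn\log^{6k}n$ and query time $F\log^{6k+1}n$, where $F=(dk/\eps)^{O(dk)}$. For fixed parameters and any $\gamma>0$, one can instead have space $O(n^{1+\gamma})$ with query time $O(\log n)$, or space $O(n)$ with query time $O(n^\gamma)$. The results extend to input curves that are longer than the queries.

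These bounds come from an equivalence. We reduce the problem to dominance search in $\bR^{6k}$, losing no factor that depends on $n$. Conversely, dominance search in $\bR^D$ reduces to ANN search among planar curves with $2D+2$ vertices, for every approximation factor below $3$. So linear space and logarithmic query time are possible for curves of every fixed complexity if and only if they are possible for orthogonal range searching in every fixed dimension. We achieve both together for $d=1$, and for every $d$ with approximation factor $O(k^3)$.
\end{abstract}

\section{Introduction}

A nearest neighbour query asks for the element of a stored set that is most similar to a given object. If a factor $1+\eps$ in the distance is tolerated, the problem is well understood for points in $\bR^d$~\cite{AMNSW} and in spaces of bounded doubling dimension~\cite{HM}. In both settings linear space and logarithmic query time suffice, however the points are distributed.

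Trajectories and time series are usually modelled as polygonal curves and compared by the Fr\'echet distance. A curve with $k$ vertices has only $dk$ coordinates, yet these curves form a space of unbounded doubling dimension~\cite{DKS}. The reason is that a small detour can sit anywhere on a long edge. Conradi, Driemel and Kolbe~\cite{CDK} worked around this by rounding the input into a doubling subspace. Their bounds grow polynomially with the spread of the input, and they ask whether this dependence can be reduced. We remove it, and we identify the classical problem that governs the cost of doing so.

\subsection{Basic definitions}

Let $\xx dk$ be the set of polygonal curves in $\bR^d$ with $k$ vertices. Vertices may repeat, so this includes curves with fewer vertices. The directed segment from $a$ to $b$ is written $\overline{a\,b}$, and $\|\cdot\|$ is the Euclidean norm.

\begin{definition}[Fr\'echet distance]
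A \textbf{matching} of curves $X,Y:[0,1]\to\bR^d$ is a pair of continuous non-decreasing surjections $\varphi,\psi:[0,1]\to[0,1]$. Its width is $\max_t\|X(\varphi(t))-Y(\psi(t))\|$. The Fr\'echet distance $\df(X,Y)$ is the infimum of the widths of all matchings.
\end{definition}

For polygonal curves the infimum is attained and can be computed in polynomial time. Whether it is at most a given value can be decided in $O(d)$ time per pair of edges~\cite{AG}. We freely use that $\df(\overline{a\,b},\overline{a'\,b'})=\max\{\|a-a'\|,\|b-b'\|\}$ and that matchings can be concatenated.

\paragraph{Problem definitions.}
The input is a set $S\subset\xx dm$ of $n\ge2$ curves, and a query is a curve $Q\in\xx dk$, where $2\le k\le m$. A \textbf{$c$-ANN query} returns $P\in S$ with $\df(P,Q)\le c\min_{P'\in S}\df(P',Q)$. A \textbf{$(c,r)$-near neighbour query} returns either a curve within distance $cr$ of $Q$ or nothing. It must return a curve if $S$ has one within distance $r$ of $Q$.

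In \textbf{dominance search} the input is a set of points in $\bR^D$. Given $y\in\bR^D$, we must return an input point $x$ with $x\le y$ in every coordinate, if there is one. Finding a point in an axis-parallel box in $\bR^D$ is an instance of dominance search in $\bR^{2D}$, via $x\mapsto(x,-x)$.

\paragraph{Conventions.}
We work in the real RAM with square roots and, except in Theorem~\ref{thm:linear}(b), without a floor function on reals. All algorithms are deterministic. Unless stated otherwise $0<\eps\le1$. The letter $F$ denotes a quantity of the form
\[F=(dk/\eps)^{O(dk)},\]
where the absolute constant in the exponent may change between occurrences. Following~\cite{CDK}, the \textbf{bundledness} $\cG(S)$ is the smallest distance between two curves of $S$ divided by the length of the longest edge in $S$. It is shown there that $\cG(S)^{-1}=O(\Phi(S))$, where $\Phi(S)$ is the spread of the vertices and edges of $S$.

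\subsection{State of the art}

Under the discrete Fr\'echet distance, Filtser, Filtser and Katz~\cite{FFK} answer $(1+\eps,r)$-near neighbour queries with $n\cdot O(1/\eps)^{dk}$ space beyond the input. Under the continuous distance and for $d=1$, Bringmann, Driemel, Nusser and Psarros~\cite{BDNP} obtain space $n\cdot O(m/(k\eps))^k$ and query time $O(k2^k)$. They also show, under the Orthogonal Vectors Hypothesis, that preprocessing and $n$ queries cannot together take time $n f(k)(m/k)^{o(k)}$ for any function $f$. Near neighbour structures give ANN structures by the reduction of Har-Peled, Indyk and Motwani~\cite{HIM}, at the cost of logarithmic factors in both space and query time.

For $d\ge2$ there are two kinds of $(1+\eps)$-approximate results. The first kind depends on the geometry of the input. Mirzanezhad's bounds~\cite{Mir} involve its diameter. For $m=k$, Conradi, Driemel and Kolbe~\cite{CDK} obtain space $F_0n$ and query time $F_0\log n+F_0^{\log(1/\eps)}$, where $F_0=O\bigl(2^{O(d)}k(1+\cG(S)^{-1}\eps^{-1})\bigr)^k$.

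The second kind takes space that is a high power of $n$. For $d\in\{2,3\}$, Cheng and Huang~\cite{CH1} obtain space $\tilde O(k(mn/\eps)^{O(k)})$ and query time $\tilde O(k/\eps^{O(k)})$. For larger $d$ their space is $\tilde O(k(mnd^d/\eps^d)^{O(k+1/\eps^2)})$, and their query time exceeds $\sqrt{mn}$. They later gave exact data structures whose size is $(mn)^{\mathrm{poly}(d,k)}$~\cite{CH2}.

For exact range queries among planar curves of constant complexity, Afshani and Driemel~\cite{AD} obtain near-linear space with query time about $\sqrt n$, and a nearly matching pointer machine lower bound for reporting. Blank and Driemel~\cite{BD} relate \emph{exact} queries in \emph{one} dimension to orthogonal range searching, in both directions. We find a similar relation for \emph{approximate} queries in \emph{every} dimension $d\ge2$.

\subsection{Our contribution}

Our main result needs no assumption on the input.

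\begin{theorem}\label{thm:main}
Let $L=\log_2\bigl(m(1+\min\{n,\cG(S)^{-1}\})\bigr)$ and $0<\gamma\le1/2$. There are $(1+\eps)$-ANN data structures for $S$ with the following bounds.
\begin{center}
\begin{tabular}{lll}
 & space & query time\\ \hline
(i) & $m^kF\cdot nL^{6k}$ & $F\cdot L^{6k}\log(nm)$\\
(ii) & $\gamma^{-O(k)}m^kF\cdot n(nm)^{\gamma}$ & $\gamma^{-O(k)}F\cdot\log(nm)$\\
(iii) & $\gamma^{-O(k)}m^kF\cdot n$ & $\gamma^{-O(k)}F\cdot(nm)^{\gamma}\log(nm)$
\end{tabular}
\end{center}
The preprocessing time is $O(\log(nm))$ times the space bound, plus $(dm)^{O(1)}n$.
\end{theorem}

For $m=k$ the factor $m^k$ is absorbed by $F$. Then (i) replaces the factor $\Phi(S)^k$ of~\cite{CDK} by a power of $\log\min\{n,\Phi(S)\}$. For fixed $d$, the dependence of the space on $k$ and $\eps$ keeps the form $(k/\eps)^{O(k)}$, although our dependence on $d$ is worse. Compared with~\cite{CH1}, the exponent of $n$ in the space drops from $\Theta(k)$ to $1+o(1)$, and the query time is polylogarithmic in every dimension. By~\cite{BDNP}, a factor $(m/k)^{\Omega(k)}$ in the total time is conditionally necessary.

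One would like linear space and logarithmic query time at once. The next two theorems show what this would take.

\begin{theorem}\label{thm:reduction}
Suppose that dominance search on $n$ points in $\bR^{6k}$ can be solved with space $n\,s(n)$, preprocessing time $n\,p(n)$ and query time $t(n)$, for non-decreasing $s,p,t\ge1$. Let $\bar n=m^kFn$. Then $(1+\eps)$-ANN can be solved with space $\bar n\,s(\bar n)$, preprocessing time $\bar n(\log n+p(\bar n))+(dm)^{O(1)}n$ and query time $F(\log n+t(\bar n))$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $1\le c<3$. Dominance search on $n$ points in $\bR^D$ reduces to $c$-ANN on at most $n$ curves in $\xx2{2D+2}$. The reduction uses $O(Dn)$ extra space, $O(Dn\log n)$ extra preprocessing time and $O(D\log n)$ extra query time, and it makes one ANN query per dominance query.
\end{theorem}

\begin{corollary}\label{cor:equiv}
Fix $d\ge2$ and $0<\eps<2$. The following statements are equivalent.
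\begin{enumerate}
\item[(a)] For every fixed $k=m$, $(1+\eps)$-ANN can be solved with $O(n)$ space and $O(\log n)$ query time.
\item[(b)] For every fixed $D$, dominance search in $\bR^D$ can be solved with $O(n)$ space and $O(\log n)$ query time.
\end{enumerate}
The same holds for any space bound $O(n\,s(n))$ and query time $O(t(n))$, where $s\ge1$ and $t\ge\log n$ are non-decreasing, $s(2n)=O(s(n))$ and $t(2n)=O(t(n))$.
\end{corollary}

We do not decide these statements. Proving (b) would improve on all bounds known to us for orthogonal range searching in high fixed dimension. Refuting it in the cell-probe model would need a superlogarithmic static lower bound, and none is known for any explicit problem (see~\cite{GGKS}). For the reporting version of the problem we do get an unconditional answer: on a pointer machine, polylogarithmic query time needs space $n\log^{\Theta(k)}n$ (Corollary~\ref{cor:pointer} and Remark~\ref{rem:report}).

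Theorem~\ref{thm:lower} needs two dimensions and a factor below $3$. Outside this range we reach linear space and logarithmic query time in two cases.

\begin{theorem}\label{thm:linear}
\begin{enumerate}
\item[(a)] For every $d$, $O(k^3)$-ANN can be solved with space $O(dmn)+dk^{O(k)}n$ and query time $(dk)^{O(dk)}\log n$.
\item[(b)] For $d=1$ and with a floor function, $(1+\eps)$-ANN can be solved with space $m^kFn$ and query time $F\log(nm)$.
\end{enumerate}
\end{theorem}

\subsection{Technical overview}

In Section~\ref{sec:spaces} we parametrize curves at constant speed. Up to a factor $O(k)$, this turns the Fr\'echet distance into the uniform distance of piecewise affine functions. Section~\ref{sec:charts} contains the main idea. In place of one doubling subspace we use many Euclidean \emph{charts}. Each curve appears in $k^{O(k)}$ charts, and the distance from an input curve to a query is visible, up to a factor $O(k^3)$, in some chart that they share. The charts do not depend on a query radius, which is why the spread disappears.

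Section~\ref{sec:local} treats curves that all lie close to one reference curve. They run along few lines, so their distances are determined, up to a factor $1+\eps$, by $O(k)$ comparisons of positions on these lines. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:ann} assembles the data structure.

\section{Curve spaces}\label{sec:spaces}

We first shorten the input curves by a standard vertex-restricted simplification (compare~\cite{AHMW}).

\begin{lemma}\label{lem:simplify}
For $P\in\xx dm$ one can compute in $(dm)^{O(1)}$ time a curve $\hat P\in\xx d{2k}$ and a number $\err(P)$ such that $\df(P,\hat P)\le\err(P)\le2\,\df(P,Q)$ for all $Q\in\xx dk$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_m$ be the vertices of $P$. The cost of a shortcut $\overline{p_i\,p_j}$, $i<j$, is its Fr\'echet distance to the subcurve that it replaces. By dynamic programming, find a path $\hat P$ of shortcuts from $p_1$ to $p_m$ that has at most $2k$ vertices and minimizes the largest cost. Let $\err(P)$ be that cost. The first inequality follows.

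For the second, take a matching of $P$ and $Q$ of width $r=\df(P,Q)$. Assign the vertices of $P$, in order, to edges of $Q$ containing their partners. Keep the first and the last vertex assigned to each edge. Two consecutive kept vertices are either adjacent on $P$ or assigned to the same edge. In the latter case the subcurve between them and its shortcut are both within distance $r$ of one subsegment of that edge. So every cost is at most $2r$.
\end{proof}

For a query curve we put $\hat Q=Q$ and $\err(Q)=0$.

\begin{definition}[spline]
A \textbf{spline} is a continuous map $f:[0,1]\to\bR^d$ together with \textbf{knots} $0=t_0<\dots<t_j=1$, $j\le2k$, such that $f$ is affine on each \textbf{piece} $[t_{i-1},t_i]$. We write $\|f\|_\infty=\max_t\|f(t)\|$. For $X\in\xx d{2k}$, let $f_X$ be the spline that traverses $X$ at constant speed, with knots at the vertices. If $X$ is a point, $f_X$ is constant.
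\end{definition}

Curves that are close and have few turns have similar lengths; see Cohen-Steiner and Edelsbrunner~\cite{CE} for a general inequality of this kind. We apply an elementary version to all prefixes.

\begin{lemma}\label{lem:speed}
For $X,Y\in\xx d{2k}$ we have $\df(X,Y)\le\|f_X-f_Y\|_\infty\le16k\,\df(X,Y)$.
\end{lemma}
\begin{proof}
The first inequality holds because $f_X$ and $f_Y$ are parametrizations of $X$ and $Y$. For the second, take a matching of width $r=\df(X,Y)$. Cut it into at most $4k-3$ time intervals, during each of which both curves stay on one edge. Within such an interval the length travelled on a curve equals the distance between its initial and current position. So the lengths travelled on the two curves within the interval differ by at most $2r$. Hence, at all times, the total lengths travelled differ by at most $\beta=2r(4k-3)$. In particular, the lengths $l_X,l_Y$ of the curves differ by at most $\beta$.

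Let $\tau\in[0,1]$, and consider a time at which length $\tau l_X$ has been travelled on $X$. The length travelled on $Y$ is then within $\beta$ of $\tau l_X$, and so within $2\beta$ of $\tau l_Y$. Therefore $\|f_X(\tau)-f_Y(\tau)\|\le r+2\beta\le16kr$.
\end{proof}

\section{Covering the space of curves by Euclidean charts}\label{sec:charts}

From now on let
\[N=4k,\qquad A=100N^3.\]
All parameter intervals in this section are closed and have positive length.

\subsection{Tools in Euclidean space}

\begin{observation}\label{obs:extrapolate}
Let $I\subset T$ be intervals with $|T|\le M|I|$. If an affine map $\phi:\bR\to\bR^d$ has norm at most $\delta$ at both endpoints of $I$, then it has norm at most $2M\delta$ on $T$.
\end{observation}

Indeed, $\phi$ has speed at most $2\delta/|I|$, and every point of $T$ is within $(M-1)|I|$ of $I$. The next lemma replaces rounding to a grid by sorting.

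\begin{lemma}\label{lem:group}
Any $n$ pairs $(x,a)\in\bR^\nu\times\bR_{>0}$ can be partitioned into groups in $O(\nu n\log n)$ time and $O(\nu n)$ space, as follows. Each group has a \textbf{frame} $(y,\alpha)$, and its members satisfy $\alpha\le a<2\alpha$ and $y_i\le x_i<y_i+\alpha$ for all $i$. Given $z\in\bR^\nu$ and $0<\theta\le\rho$, there are at most $(3\rho/\theta)^{\nu+1}$ frames with $\theta\le\alpha\le\rho$ and $\|y-z\|_\infty\le\rho$. They can be listed in $(3\rho/\theta)^{\nu+1}\cdot O(\nu\log n)$ time.
\end{lemma}
\begin{proof}
Repeatedly take the smallest remaining value $\alpha$ of $a$ and split off all pairs with $a<2\alpha$. Within each such class, repeatedly take the smallest remaining first coordinate $y_1$ and split off all pairs with $x_1<y_1+\alpha$. Treat each part in the same way for the second coordinate, and so on.

This gives a tree of depth $\nu+1$ whose leaves are the groups and whose children are sorted. The values $\alpha$ at the first level differ by factors of at least $2$. The values of siblings at deeper levels differ by at least $\alpha$. So a query continues into at most $3\rho/\theta$ children of each node, and it finds them by binary search.
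\end{proof}

\subsection{Aligning two splines}

Two close splines can have very different knots. We show that both can be coarsened so that their pieces correspond one to one and overlap substantially. For an interval $K$ inside a piece of $f$, let $f_K:\bR\to\bR^d$ be the affine map that agrees with $f$ on $K$. A \textbf{coarsening} for $f$ is a sequence $T_1,\dots,T_h$ of consecutive intervals that cover $[0,1]$, have disjoint interiors, and end at knots of $f$.

\begin{lemma}\label{lem:align}
Let $f,g$ be splines with $\|f-g\|_\infty\le\delta$. There are coarsenings $T_1,\dots,T_h$ for $f$ and $T'_1,\dots,T'_h$ for $g$, and intervals $K_i\subset T_i\cap T_i'$ each lying in a piece of $f$ and in a piece of $g$, such that for all $i$:
\begin{enumerate}
\item[(a)] $|T_i|\le N|K_i|$ and $|T_i'|\le N|K_i|$;
\item[(b)] $\|f-f_{K_i}\|\le2N^2\delta$ on $T_i$, and $\|g-g_{K_i}\|\le2N^2\delta$ on $T_i'$.
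\end{enumerate}
\end{lemma}
\begin{proof}
The knots of $f$ and $g$ together cut $[0,1]$ into at most $N$ \emph{cells}. Order the cells by length, breaking ties by position. Each cell lies in exactly one piece of $f$ and one piece of $g$. We regard pieces of different splines as different objects.

We follow pointers as in a round of Bor\r{u}vka's spanning tree algorithm. For a piece $E$, let $c(E)$ be its largest cell, and let $\pi(E)$ be the piece of the other spline that contains $c(E)$. Then $c(\pi(E))\ge c(E)$, and equality implies $\pi(\pi(E))=E$. Put $E_j=\pi^j(E)$. There is an $l<N$ with
\[c(E_0)<\dots<c(E_l)=c(E_{l+1})=\cdots.\]
Call $K=c(E_l)$ the \emph{root} of $E$. The pieces $E$ and $\pi(E)$ have the same root, and the two pieces containing $K$ are $E_l$ and $E_{l+1}$.

Consecutive pieces $E_j,E_{j+1}$ share the cell $c(E_j)$, so $U_j=E_0\cup\dots\cup E_j$ is an interval. No cell in $U_j$ is larger than $c(E_j)$, so $|U_j|\le N|c(E_j)|$. The affine maps belonging to $E_j$ and $E_{j+1}$ differ by at most $\delta$ on $c(E_j)$. By Observation~\ref{obs:extrapolate} they differ by at most $2N\delta$ on $U_j\supset E$. Summing over at most $N$ steps, the affine map of $E$ differs on $E$ by at most $2N^2\delta$ from each of $f_K$ and $g_K$.

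Next we show that the pieces of $f$ with root $K$ are consecutive. Let $E$ be one of them, and let $E'$ be a piece of $f$ between $E$ and the piece of $f$ containing $K$. Then $E'\subset U_{l+1}$, so the cell $c(E')$ lies in some $E_j$. This $E_j$ is $E'$ or $\pi(E')$. In either case $E'$ has root $K$.

So the pieces of $f$ with root $K$ form an interval $T\supset K$. No cell in $T$ is larger than $K$, whence $|T|\le N|K|$. The same holds for $g$. Listing the roots from left to right as $K_1,\dots,K_h$ gives the two coarsenings.
\end{proof}

\subsection{The charts}

The intervals $K_i$ depend on both splines. We replace them by members of a family that each spline can search on its own.

\begin{lemma}\label{lem:intervals}
In $k^{O(1)}n\log n$ time one can build a family $\cI$ of $k^{O(1)}n$ intervals with the following properties.
\begin{enumerate}
\item[(a)] Let $T$ be an interval between two knots of $f_{\hat P}$, $P\in S$. Every interval $K\subset T$ with $|T|\le N|K|$ contains some $I\in\cI$ with $|K|\le4|I|$.
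\item[(b)] For any interval $T$, there are $k^{O(1)}$ intervals $I\in\cI$ with $I\subset T$ and $|T|\le4N|I|$. They can be listed in $k^{O(1)}\log n$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:group} to the pairs $(\min T,|T|)$, for all $T$ as in (a). For each frame $(y,\alpha)$, put into $\cI$ the interval $[y,y+4\alpha]$ and all intervals of length at least $\alpha/(4N)$ that arise from it by repeated halving. These are $O(N)$ intervals per frame.

For (a), let $(y,\alpha)$ be the frame of $T$. Then $K\subset[y,y+4\alpha]$ and $|K|\ge\alpha/N$. So one of the lengths used for this frame lies in $(|K|/4,|K|/2]$, and $K$ contains an interval of $\cI$ of that length.

For (b), the frame of such an $I$ satisfies $|T|/(16N)\le\alpha\le4N|T|$ and $|y-\min T|\le16N|T|$. Lemma~\ref{lem:group} lists these frames.
\end{proof}

\begin{definition}[descriptor]
Let $X$ be an input curve or a query, and let $f=f_{\hat X}$. Choose a coarsening $T_1,\dots,T_h$ for $f$, and intervals $I_i\in\cI$ with $I_i\subset T_i$ and $|T_i|\le4N|I_i|$. Let $\phi_i$ be the affine map that agrees with $f$ at the endpoints of $I_i$. Each such choice gives a \textbf{descriptor} $\sigma$ of $X$, which consists of
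\begin{itemize}
\item the \textbf{chart} $(I_1,\dots,I_h)$;
\item the \textbf{vector} $x\in\bR^{2hd}$ that lists the values of $4Nf$ at the endpoints of $I_1,\dots,I_h$;
\item the \textbf{weight} $a=\err(X)+\max_i\max_{t\in T_i}\|f(t)-\phi_i(t)\|$.
\end{itemize}
For descriptors $\sigma,\sigma'$ with the same chart, put $\Delta(\sigma,\sigma')=a+a'+\|x-x'\|$.
\end{definition}

There are at most $2^{2k}$ coarsenings, and $h\le2k$. By Lemma~\ref{lem:intervals}(b), a curve has $k^{O(k)}$ descriptors, and they can be computed from $\hat X$ and $\err(X)$ in $dk^{O(k)}\log n$ time.

\begin{theorem}\label{thm:charts}
\begin{enumerate}
\item[(a)] If descriptors $\sigma$ of $X$ and $\sigma'$ of $Y$ have the same chart, then $\df(X,Y)\le3\Delta(\sigma,\sigma')$.
\item[(b)] For every $P\in S$ and every query $Q$ there are descriptors $\sigma$ of $P$ and $\sigma'$ of $Q$ with the same chart and $\Delta(\sigma,\sigma')\le A\,\df(P,Q)$.
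\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $f=f_{\hat X}$ and $g=f_{\hat Y}$, and use primes for the data of $\sigma'$. Write $T_i=[t_{i-1},t_i]$, $\beta=a-\err(X)$, $\beta'=a'-\err(Y)$ and $\xi=\|x-x'\|$. At the endpoints of $I_i$ we have $\|\phi_i-\phi_i'\|\le\xi/(4N)$. By Observation~\ref{obs:extrapolate},
\[\|\phi_i-\phi_i'\|\le2\xi\quad\text{on }T_i\cup T_i'.\]
So $\|f-g\|\le\beta+\beta'+2\xi$ on $T_i\cap T_i'$.

Both $t_i$ and $t_i'$ lie between $I_i$ and $I_{i+1}$. Hence every remaining parameter lies between $t_i$ and $t_i'$ for some $i$. Say $t_i<t_i'$, so that $[t_i,t_i']\subset T_{i+1}\cap T_i'$. Consider the affine map $\phi_{i+1}-\phi_i'$. At $t_i$, both $\phi_i$ and $\phi_{i+1}$ are within $\beta$ of $f$, so this map has norm at most $2\beta+2\xi$. At $t_i'$, both $\phi_i'$ and $\phi_{i+1}'$ are within $\beta'$ of $g$, so it has norm at most $2\beta'+2\xi$. By convexity, $\|f-g\|\le3(\beta+\beta')+2\xi$ on $[t_i,t_i']$. It follows that
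\[\df(X,Y)\le\err(X)+\err(Y)+\|f-g\|_\infty\le3\Delta(\sigma,\sigma').\]

(b) Let $r=\df(P,Q)$. By Lemma~\ref{lem:simplify}, $\err(P)\le2r$ and $\df(\hat P,Q)\le3r$. By Lemma~\ref{lem:speed}, $\|f_{\hat P}-f_Q\|_\infty\le\delta:=12Nr$. Take $T_i,T_i',K_i$ from Lemma~\ref{lem:align}. By Lemma~\ref{lem:intervals}(a), choose $I_i\in\cI$ with $I_i\subset K_i$ and $|K_i|\le4|I_i|$. Then $|T_i|,|T_i'|\le4N|I_i|$, so we obtain two descriptors with chart $(I_1,\dots,I_h)$. Their affine maps are those of Lemma~\ref{lem:align}(b). Thus $a+a'\le2r+4N^2\delta$. Moreover, $\|x-x'\|\le4N\sqrt{2h}\,\delta\le4N^2\delta$. In total, $\Delta(\sigma,\sigma')\le2r+96N^3r\le Ar$.
\end{proof}

\section{Near neighbours close to a fixed curve}\label{sec:local}

\begin{definition}[local instance]
A \textbf{local instance} consists of a set $S'\subset S$, a radius $r>0$ and a curve $C\in\xx d{2k}$, such that $\df(P,C)\le R:=20\sqrt{dk}\,Ar$ for all $P\in S'$.
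\end{definition}

\begin{lemma}\label{lem:local}
For a local instance, one can compute in $m^kF|S'|\log n$ time a collection of point sets in $\bR^{6k}$ with at most $m^kF|S'|$ points in total. A $(1+\eps,r)$-near neighbour query on $S'$ can then be answered with $F$ dominance queries on these sets and $F$ additional time. The answers remain correct if each stored coordinate is decreased by at most $\eta:=\eps r/(10k\sqrt d)$.
\end{lemma}

We certify a matching by a few rounded points on it. Certificates of this kind appear in the predicates of~\cite{AD} and in the coarse encodings of~\cite{CH1}. The gain from a local instance is that all rounded points lie on a small set of lines. Every test that involves both curves then becomes a comparison of two numbers.

\paragraph{Lines and sites.}
Take a grid $V$ of $(dk/\eps)^{O(d)}$ points such that every point of norm at most $R+r$ is within $\eta$ of $V$. For each edge of $C$ choose a line containing it. Let $\cL$ consist of the translates of these lines by the vectors in $V$. Every point within $R+r$ of $C$ is within $\eta$ of a line of $\cL$. Fix an isometric coordinate on each line. For a line $\ell$ and a segment $e$, let $J(\ell,e)$ be the set of points of $\ell$ within $2\eta$ of $e$. It is empty or a closed interval, and it can be computed in $O(d)$ time.

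A \textbf{site} of a point $v$ is a pair $(\ell,z)$ with $z\in\ell\in\cL$ such that $\|z-v\|\le r+2\eta$ and the distance from $z$ to the projection of $v$ onto $\ell$ is a multiple of $\eta$. A point has $(dk/\eps)^{O(d)}$ sites, and the following holds.
\begin{itemize}
\item[$(*)$] If $y$ is within $R+r$ of $C$ and within $r$ of $v$, then $v$ has a site $(\ell,z)$ with $\|z-y\|\le2\eta$.
\end{itemize}

\paragraph{Headings.}
A \textbf{heading} of $\overline{a\,b}$ is a signed coordinate unit vector $u$ with $\langle u,b-a\rangle\ge\|b-a\|/\sqrt d$. Every segment has one. A pair of points $(z,z')$ is \textbf{$u$-ordered} if $\langle u,z'-z\rangle\ge-4\eta$. Put $\zeta=10\sqrt d\,\eta$.

\begin{observation}\label{obs:order}
Let $u$ be a heading of a segment containing the points $y$ and $y'$.
\begin{enumerate}
\item[(a)] If $y'$ does not precede $y$, and $z,z'$ are within $2\eta$ of $y,y'$ respectively, then $(z,z')$ is $u$-ordered.
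\item[(b)] If $y'$ precedes $y$, and a $u$-ordered pair $(z,z')$ is within $3\eta$ of $y,y'$ respectively, then $\|y-y'\|\le\zeta$.
\end{enumerate}
\end{observation}

Part (a) holds since $\langle u,y'-y\rangle\ge0$. Part (b) holds since $\|y-y'\|/\sqrt d\le\langle u,y-y'\rangle\le10\eta$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $P\in S'$ with vertices $p_1,\dots,p_m$, put $p_0=p_1$ and $p_{m+1}=p_m$, and let $e_i=\overline{p_i\,p_{i+1}}$ for $0\le i\le m$. For a query $Q$ with vertices $q_1,\dots,q_k$, let $e_j'=\overline{q_j\,q_{j+1}}$.

A \emph{key} consists of lines $\ell_1,\dots,\ell_k\in\cL$, signed coordinate unit vectors $u_1,\dots,u_{k-1}$, a set $B\subset\{1,\dots,k-1\}$, and lines $\lambda_j,\lambda_j'\in\cL$ for $j\in B$. There are at most $F$ keys.

A \emph{record of $P$} for this key consists of indices $0=i_1\le\dots\le i_k=m$ with $B=\{j\mid i_j<i_{j+1}\}$ and, for each $j\in B$, a site $(\lambda_j,w_j)$ of $p_{i_j+1}$ and a site $(\lambda_j',w_j')$ of $p_{i_{j+1}}$. For $j\in B$, let $P_j$ be the subcurve with vertices $p_{i_j+1},\dots,p_{i_{j+1}}$. We require:
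\begin{itemize}
\item $J(\ell_j,e_{i_j})\ne\emptyset$ for all $j$;
\item for $j\notin B$, $j<k$, the vector $u_j$ is a heading of $e_{i_j}$;
\item for $j\in B$, the pair $(w_j,w_j')$ is $u_j$-ordered and $\df(P_j,\overline{w_j\,w_j'})\le r+2\eta$.
\end{itemize}
A \emph{record of $Q$} for this key consists of a site $(\ell_j,z_j)$ of each $q_j$. We require:
\begin{itemize}
\item for $j\notin B$, $j<k$, the pair $(z_j,z_{j+1})$ is $u_j$-ordered;
\item for $j\in B$, the vector $u_j$ is a heading of $e_j'$, and $J(\lambda_j,e_j')$ and $J(\lambda_j',e_j')$ are non-empty.
\end{itemize}
Each curve can check these conditions on its own. Two records for the same key are \emph{compatible} if
\begin{equation}\label{eq:compatible}
z_j\in J(\ell_j,e_{i_j})\quad(1\le j\le k),\qquad w_j\in J(\lambda_j,e_j')\ \text{ and }\ w_j'\in J(\lambda_j',e_j')\quad(j\in B).
\end{equation}
In the coordinates of the lines, these are at most $6k$ inequalities. Each compares a number determined by the record of $P$ with a number determined by the record of $Q$. After changing signs and padding with zeros, the two records become points of $\bR^{6k}$, and compatibility says that the first is dominated by the second.

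For each key we store the points of all records of all $P\in S'$, each with a pointer to its curve. A curve has at most $(m+1)^{k-2}F$ candidate records, and each is checked in $O(dm+dk)$ time. A query makes one dominance query for each of its at most $F$ records, and it returns any curve found. It remains to prove two claims.

\emph{If $\df(P,Q)\le r$, then $P$ and $Q$ have compatible records.}
Take a matching of width at most $r$. Let $y_1=p_1,y_2,\dots,y_k=p_m$ be partners of $q_1,\dots,q_k$, in order along $P$. Choose $0=i_1\le\dots\le i_k=m$ such that $y_j$ is visited on $e_{i_j}$. This defines $B$. For $j\in B$, the subcurve $P_j$ is matched to a forward subsegment $\overline{b_j\,b_j'}$ of $e_j'$. All the points $y_j,b_j,b_j'$ are within $R+r$ of $C$. By $(*)$ there are sites $(\ell_j,z_j)$, $(\lambda_j,w_j)$, $(\lambda_j',w_j')$ of the required vertices that lie within $2\eta$ of $y_j$, $b_j$, $b_j'$ respectively. This gives~\eqref{eq:compatible} and $\df(P_j,\overline{w_j\,w_j'})\le r+2\eta$. Let $u_j$ be a heading of $e_j'$ if $j\in B$, and of $e_{i_j}$ otherwise. The order conditions follow from Observation~\ref{obs:order}(a).

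\emph{If two records violate each inequality in~\eqref{eq:compatible} by at most $\eta$, then $\df(P,Q)\le(1+\eps)r$.}
There are points $y_j\in e_{i_j}$ and $b_j,b_j'\in e_j'$ within $3\eta$ of $z_j$, $w_j$, $w_j'$ respectively. We put them in order using Observation~\ref{obs:order}(b). If $b_j'$ precedes $b_j$, move it to $b_j$, a distance of at most $\zeta$. For $j\notin B$, the point $y_{j+1}$ is at most $\zeta$ behind $y_j$ on their common edge. Replace each $y_j$ by the most advanced of the points $y_{j'}$ with $j'\le j$ and $i_{j'}=i_j$. This moves it by at most $(k-1)\zeta$.

Now $y_1=p_1,y_2,\dots,y_k=p_m$ appear in order on $P$. With $r'=r+5\eta+(k-1)\zeta$ we have
\[\|y_j-q_j\|\le r'\quad\text{for all }j,\qquad \df(P_j,\overline{b_j\,b_j'})\le r'\quad\text{for }j\in B.\]
We match the part of $P$ between $y_j$ and $y_{j+1}$ to $e_j'$. If $j\notin B$, both are segments, and their endpoints are within $r'$. If $j\in B$, this part of $P$ consists of $\overline{y_j\,p_{i_j+1}}$, $P_j$ and $\overline{p_{i_{j+1}}\,y_{j+1}}$. These are within distance $r'$ of $\overline{q_j\,b_j}$, $\overline{b_j\,b_j'}$ and $\overline{b_j'\,q_{j+1}}$ respectively. Hence $\df(P,Q)\le r'\le r+k\zeta=(1+\eps)r$.

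Decreasing stored coordinates by at most $\eta$ preserves every dominance, and each new dominance violates the original inequalities by at most $\eta$. So the last assertion of the lemma follows as well.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now show that dominance search cannot be avoided. Blank and Driemel~\cite{BD} encode range searching in exact Fr\'echet queries. To obtain a gap, we encode coordinates by the positions of steps along a line. The heights $0,1,2,3$ follow the usual pattern of gap-$3$ reductions for the Fr\'echet distance (compare~\cite{BDNP}).

\begin{lemma}\label{lem:gap}
To all $x,y\in\{0,\dots,n\}^D$ one can assign, in $O(D)$ time, curves $P_x,Q_y\in\xx2{2D+2}$ such that $\df(P_x,Q_y)\le1$ if $x\le y$, and $\df(P_x,Q_y)\ge3$ otherwise.
\end{lemma}
\begin{proof}
Let $W=3n+3$. For $1\le i\le D$, put $\xi_i(z)=iW+3(n-z)$ if $i$ is odd, and $\xi_i(z)=iW+3z$ if $i$ is even. The ranges of consecutive maps $\xi_i$ are at distance $3$.

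The curve $P_x$ starts at $(0,1)$ and runs horizontally to abscissa $(D+1)W$, interrupted by a vertical step at each abscissa $\xi_i(x_i)$. The step goes from height $1$ to height $3$ if $i$ is odd, and back to height $1$ if $i$ is even. The curve $Q_y$ is defined in the same way, with heights $0$ and $2$ and with steps at $\xi_i(y_i)$.

Suppose that $x\le y$. Then $Q_y$ makes each upward step no later than $P_x$, and each downward step no earlier. Traverse both curves at equal abscissas. If two steps share an abscissa, let $Q_y$ go first on the way up and $P_x$ go first on the way down. Then $P_x$ waits at height $1$ during every step of $Q_y$, and $Q_y$ waits at height $2$ during every step of $P_x$. Between steps the heights are $(1,0)$, $(1,2)$ or $(3,2)$. So this matching has width $1$.

Suppose that $x_i>y_i$ for some $i$. If $i$ is odd, $Q_y$ makes its $i$-th step, which is upward, at least $3$ to the right of $\xi_i(x_i)$. If $i$ is even, it makes this step, which is downward, at least $3$ to the left. All its other steps are at horizontal distance at least $3$ from $\xi_i(x_i)$. So $Q_y$ has height $0$ at all abscissas in $(\xi_i(x_i)-3,\,\xi_i(x_i)+3)$. The vertex $(\xi_i(x_i),3)$ of $P_x$ is therefore at distance at least $3$ from all of $Q_y$.
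\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each coordinate, replace a value by the number of distinct input values that are at most it. This preserves dominance, and for a query it takes $D$ binary searches. Store the curves $P_x$ and query with $Q_y$. If some input point is dominated by $y$, the answer has distance at most $c<3$, so its point is dominated by $y$. We test the returned point directly.
\end{proof}

These curves have spread $O(Dn)$, and they are $6$-packed. Indeed, a disk of radius $\rho$ contains horizontal length at most $2\rho$ and vertical length at most $2\rho+4\rho/3$. So packedness does not remove the obstacle.

In \textbf{$(c,r)$-approximate reporting}, a query must list all curves within distance $r$, and it may list none beyond distance $cr$. Chazelle~\cite{Cha} proved that, on a pointer machine, orthogonal range reporting in $\bR^D$ with query time $O(\log^{O(1)}n+\text{output size})$ needs space $\Omega(n(\log n/\log\log n)^{D-1})$.

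\begin{corollary}\label{cor:pointer}
Fix $1\le c<3$ and $k\ge10$. A pointer machine data structure for $(c,1)$-approximate reporting in $\xx2k$ with query time $O(\log^{O(1)}n+\text{output size})$ needs space $\Omega\bigl(n(\log n/\log\log n)^{\lfloor(k-6)/4\rfloor}\bigr)$.
\end{corollary}
\begin{proof}
Let $D=\lfloor(k-2)/4\rfloor$. A box query in $\bR^D$ is a dominance query in $\bR^{2D}$. Pass to ranks with search trees, and apply Lemma~\ref{lem:gap}. The curves have $4D+2\le k$ vertices, and the reported curves correspond exactly to the points in the box.
\end{proof}

\section{Approximate Nearest Neighbour}\label{sec:ann}

Inside each chart we use the following result, which needs no floor function.

\begin{theorem}[Arya et al.~\cite{AMNSW}]\label{thm:arya}
For $n$ points in $\bR^\nu$, one can build in $O(\nu n\log n)$ time a data structure of size $O(\nu n)$ that returns a $2$-approximate Euclidean nearest neighbour in $\nu^{O(\nu)}\log n$ time.
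\end{theorem}

The next lemma reduces nearest neighbour queries to near neighbour queries. Unlike the general reduction of~\cite{HIM}, it loses no factor that depends on $n$, and all instances that it creates are local.

\begin{lemma}\label{lem:tolocal}
In $Fn\log n+(dm)^{O(1)}n$ time one can build a data structure of size $Fn+O(dmn)$ and a collection of local instances, with each input curve in at most $F$ of them. A $(1+\eps)$-ANN query can then be answered in $F\log n$ time plus $F$ near neighbour queries with factor $1+\eps/3$ on these instances.
\end{lemma}
\begin{proof}
\emph{Construction.}
Compute all descriptors of all input curves, and keep the charts that occur in a search tree. For each chart, store the points $(x,a)$ of its descriptors in the data structure of Theorem~\ref{thm:arya}. Their dimension is at most $4dk+1$. Also group the descriptors of the chart that have positive weight by Lemma~\ref{lem:group}.

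Consider a group with frame $(y,\alpha)$. Any two of its descriptors have $\Delta\le4\alpha+2\sqrt{dk}\,\alpha$. Let $C$ be the simplification of any curve in the group. By Theorem~\ref{thm:charts}(a), all curves in the group are within distance $3(4+2\sqrt{dk})\alpha+2\alpha\le20\sqrt{dk}\,\alpha$ of $C$. So they form a local instance for every radius $r\ge\alpha/A$. We create these instances for the radii
\[r_j=(\alpha/A)(1+\eps/3)^j,\qquad j=0,1,\dots,\]
up to the first one that is at least $540A\alpha/\eps$. These are $O(\eps^{-1}\log(A/\eps))$ radii per group.

\emph{Query, step 1: finding the scale.}
Let $P^*$ be a nearest neighbour of $Q$, and let $r^*=\df(P^*,Q)$. By Theorem~\ref{thm:charts}(b), some chart contains descriptors $(x^*,a^*)$ of $P^*$ and $(x',a')$ of $Q$ with
\begin{equation}\label{eq:good}
a^*+a'+\|x^*-x'\|\le Ar^*.
\end{equation}
We do not know this pair, so each step is run for every descriptor of $Q$ whose chart is stored.

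For each descriptor of $Q$, query its chart with its vector followed by $0$. Let $\rho$ be the smallest value of $\Delta$ between a descriptor of $Q$ and the answer obtained for it. The answer $(x,a)$ for $(x',a')$ satisfies
\[a+\|x-x'\|\le2\sqrt2\,\|(x^*,a^*)-(x',0)\|\le3(a^*+\|x^*-x'\|).\]
Hence $\rho\le3Ar^*$. By Theorem~\ref{thm:charts}(a), the curve $P_0$ that attains $\rho$ satisfies
\begin{equation}\label{eq:scale}
r^*\le\df(P_0,Q)\le3\rho\le9Ar^*.
\end{equation}
If $\rho=0$, return $P_0$. Otherwise put $\theta=\eps\rho/(180A)$, so that $\theta\le\eps r^*/60$.

The next two steps collect candidates. Each candidate comes with an \emph{estimate}, which is always an upper bound on its distance to $Q$. We return a candidate of smallest estimate. It suffices to show that some estimate is at most $(1+\eps)r^*$.

\emph{Step 2: small weights.}
For each descriptor of $Q$, take a grid of $F$ points that is $\theta$-dense in the ball of radius $3A\rho$ around its vector. Query the chart with $(v,0)$ for every grid point $v$. The curve $P$ of each answer becomes a candidate, with estimate $\df(\hat P,Q)+\err(P)$.

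Suppose that $a^*\le2\theta$. By~\eqref{eq:good} and~\eqref{eq:scale}, some grid point $v$ is within $\theta$ of $x^*$. Then $(v,0)$ is within $3\theta$ of $(x^*,a^*)$, so its answer $(x,a)$ is within $6\theta$ of $(v,0)$. Thus $a\le6\theta$ and $\|x-x^*\|\le7\theta$. By Theorem~\ref{thm:charts}(a), the curve $P$ of this answer has $\df(P,P^*)\le45\theta$. Since $\err(P)\le a$, its estimate is at most
\[\df(P,Q)+2\,\err(P)\le r^*+57\theta\le(1+\eps)r^*.\]

\emph{Step 3: large weights.}
For each descriptor of $Q$, list the frames $(y,\alpha)$ of its chart with $\theta\le\alpha\le6A\rho$ and with $y$ within $6A\rho$ of its vector in the maximum norm. By Lemma~\ref{lem:group} there are at most $F$ of them. Query all local instances of these groups. A curve returned for radius $r_j$ becomes a candidate, with estimate $(1+\eps/3)r_j$.

Suppose that $a^*>2\theta$, and let $(y,\alpha)$ be the frame of $(x^*,a^*)$. Then $\theta<\alpha\le a^*\le Ar^*\le3A\rho$ and $\|y-x'\|_\infty\le\alpha+Ar^*\le6A\rho$. So this frame is listed. Moreover,
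\[\alpha/A\le r^*\le3\rho=540A\theta/\eps\le540A\alpha/\eps.\]
Hence some radius of the group satisfies $r^*\le r_j\le(1+\eps/3)r^*$. Its instance contains $P^*$, so it returns a candidate with estimate at most $(1+\eps/3)^2r^*\le(1+\eps)r^*$.

Each step makes at most $F$ searches, each of which takes at most $F\log n$ time. The estimates in step 2 involve only curves with at most $2k$ vertices, so their cost does not depend on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction} and Corollary~\ref{cor:equiv}]
Apply Lemma~\ref{lem:local}, with $\eps/3$, to every local instance of Lemma~\ref{lem:tolocal}. The resulting point sets have at most $\bar n$ points in total, and a query makes $F$ dominance queries. This proves the theorem. The corollary follows from Theorems~\ref{thm:reduction} and~\ref{thm:lower}, where we apply the former with $\min\{\eps,1\}$ and place the planar curves of the latter in $\bR^d$.
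\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For (a), run only step 1 and return $P_0$. By~\eqref{eq:scale} the approximation factor is $9A=O(k^3)$. For (b), give each local instance the near neighbour data structure of~\cite{BDNP}. With search trees in place of hashing it is deterministic, takes $O(m/(k\eps))^k$ space per curve, and answers a query in $F\log(nm)$ time.
\end{proof}

For explicit bounds we recall a form of the range tree trade-offs of Bentley and Maurer~\cite{BM}.

\begin{lemma}\label{lem:dominance}
Consider points in $\bR^D$ with at most $U$ distinct values in each coordinate, and let $b\ge2$ and $h$ be integers with $b^h\ge U+2$. Dominance search can be solved by storing $h^D$ tuples of length $O(D)$ per point in a search tree and looking up at most $(bh)^D$ tuples per query, after $D$ binary searches. The numbers $h^D$ and $(bh)^D$ may also be exchanged.
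\end{lemma}
\begin{proof}
Pass to ranks as in the proof of Theorem~\ref{thm:lower}, and add $1$ to the query ranks. The conditions become $x_i<y_i$ for numbers with $h$ digits in base $b$. Now $x_i<y_i$ holds if and only if some prefix of $x_i$ arises from a prefix of $y_i$ by decreasing its last digit. Store all $D$-tuples of prefixes of each input point, and look up all $D$-tuples of decreased prefixes of the query. Alternatively, store the tuples of increased prefixes and look up the tuples of prefixes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proceed as for Theorem~\ref{thm:reduction}, using Lemma~\ref{lem:dominance} with $D=6k$ and $U\le\bar n$.

For (ii) and (iii), take $h=\lceil Dk/\gamma\rceil$ and $b=\lceil(\bar n+2)^{1/h}\rceil$. Then $h^D\le\gamma^{-6k}F$ and $b^D\le F(nm)^\gamma$. The two variants of the lemma give the two bounds.

For (i), take $b=2$ and $h=\lceil\log_2(U+2)\rceil$. It suffices to ensure $h=O(L\log F)$, because $(\log F)^{6k}$ is absorbed by $F$. If $n\le\cG(S)^{-1}$, this follows from $U\le\bar n$. For a local instance with a single curve it follows from $U\le m^kF$.

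It remains to treat a local instance with at least two curves when $\cG(S)^{-1}<n$. Two of its curves are within distance $2R$, so every edge in $S$ has length at most $2R/\cG(S)$. Hence all curves of the instance lie in a ball of radius $O(R(1+m/\cG(S)))$. Up to sign, a stored coordinate other than padding is the position, on a line fixed by the key, of a point within $r+2\eta$ of these curves. So the values of each coordinate in each point set span a range of length $O(R(1+m/\cG(S)))$. Repeatedly take the smallest remaining value $v$, and replace all values in $[v,v+\eta)$ by $v$. Lemma~\ref{lem:local} allows this. Afterwards $U\le(dk/\eps)^{O(1)}(1+m/\cG(S))$, and so $h=O(L\log F)$.
\end{proof}

\begin{remark}\label{rem:report}
For fixed $d,m,k,\eps$, the same tools solve $(1+\eps,r)$-approximate reporting with space $O(n\log^{6k}n)$ and query time $O(\log^{6k}n+\text{output size})$. Keep the descriptors of weight at most $\alpha=Ar$, and group them in each chart as if all weights were $\alpha$. As in Lemma~\ref{lem:tolocal}, each group is a local instance of radius $r$. By Theorem~\ref{thm:charts}(b), each curve within distance $r$ of $Q$ lies in a group whose frame is within $2\alpha$, in the maximum norm, of a descriptor of $Q$ in the same chart. There are $O(1)$ such groups. In each of them, report all compatible records with range trees. The two claims in the proof of Lemma~\ref{lem:local} give correctness, and each curve has $O(1)$ records. So the exponent in Corollary~\ref{cor:pointer} is tight up to a constant factor.
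\end{remark}

\section{Conclusion}

Approximate nearest neighbour search under the continuous Fr\'echet distance admits near-linear space and polylogarithmic query time in every fixed dimension, with no dependence on the spread. For $d\ge2$ and factors below $3$, its dependence on $n$ is that of orthogonal range searching in dimension $\Theta(k)$. Whether linear space and logarithmic query time can be combined in this range remains open, and it is now exactly the corresponding question for orthogonal range searching.

Two gaps are specific to curves. The dimension of the dominance problem is about $k/2$ in our lower bound and $6k$ in our upper bound. Also, for approximation factors between $3$ and $\Theta(k^3)$ we know neither a reduction from range searching nor a data structure with linear space and logarithmic query time.

\begin{thebibliography}{99}
\small
\bibitem{AD} P. Afshani and A. Driemel. On the complexity of range searching among curves. SODA 2018. arXiv:1707.04789.
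\bibitem{AHMW} P. K. Agarwal, S. Har-Peled, N. H. Mustafa and Y. Wang. Near-linear time approximation algorithms for curve simplification. \emph{Algorithmica} 42, 2005.
\bibitem{AG} H. Alt and M. Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.} 5, 1995.
\bibitem{AMNSW} S. Arya, D. M. Mount, N. S. Netanyahu, R. Silverman and A. Y. Wu. An optimal algorithm for approximate nearest neighbor searching in fixed dimensions. \emph{J. ACM} 45(6), 1998.
\bibitem{BM} J. L. Bentley and H. A. Maurer. Efficient worst-case data structures for range searching. \emph{Acta Informatica} 13, 1980.
\bibitem{BD} L. Blank and A. Driemel. Range reporting for time series via rectangle stabbing. arXiv:2401.03762, 2024.
\bibitem{BDNP} K. Bringmann, A. Driemel, A. Nusser and I. Psarros. Tight bounds for approximate near neighbor searching for time series under the Fr\'echet distance. SODA 2022. arXiv:2107.07792.
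\bibitem{Cha} B. Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM} 37(2), 1990.
\bibitem{CH1} S.-W. Cheng and H. Huang. Approximate nearest neighbor for polygonal curves under Fr\'echet distance. ICALP 2023. arXiv:2304.14643.
\bibitem{CH2} S.-W. Cheng and H. Huang. Solving Fr\'echet distance problems by algebraic geometric methods. SODA 2024. arXiv:2308.14569.
\bibitem{CE} D. Cohen-Steiner and H. Edelsbrunner. Inequalities for the curvature of curves and surfaces. \emph{Found. Comput. Math.} 7, 2007.
\bibitem{CDK} J. Conradi, A. Driemel and B. Kolbe. $(1+\eps)$-ANN data structure for curves via subspaces of bounded doubling dimension. \emph{Computing in Geometry and Topology}. arXiv:2307.08521.
\bibitem{DKS} A. Driemel, A. Krivo\v{s}ija and C. Sohler. Clustering time series under the Fr\'echet distance. SODA 2016.
\bibitem{FFK} A. Filtser, O. Filtser and M. J. Katz. Approximate nearest neighbor for curves: simple, efficient, and deterministic. ICALP 2020. arXiv:1902.07562.
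\bibitem{GGKS} K. Gajulapalli, A. Golovnev, S. King and S. Saraogi. Online orthogonal vectors revisited. arXiv:2605.04798, 2026.
\bibitem{HIM} S. Har-Peled, P. Indyk and R. Motwani. Approximate nearest neighbor: towards removing the curse of dimensionality. \emph{Theory of Computing} 8, 2012.
\bibitem{HM} S. Har-Peled and M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.} 35(5), 2006.
\bibitem{Mir} M. Mirzanezhad. On the approximate nearest neighbor queries among curves under the Fr\'echet distance. arXiv:2004.08444.
\end{thebibliography}

\end{document}
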